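\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\semi}{2\underline{41}3}
\newcommand{\plane}{2\underline{14}3}
\newcommand{\pata}{\underline{14}23}
\newcommand{\patb}{\underline{41}23}
\newcommand{\cra}{\underline{13}\,\underline{24}}
\newcommand{\crb}{\underline{24}\,\underline{13}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\lrmin}{lrmin}
\DeclareMathOperator{\lrmax}{lrmax}
\DeclareMathOperator{\rlmax}{rlmax}
\DeclareMathOperator{\fr}{fr}

\title{Semi-Baxter numbers and the pattern $\pata$:\\ a refinement of the Baxter--Shattuck conjecture, and its proof}
\author{Claude}
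\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that the semi-Baxter numbers count the permutations avoiding the vincular pattern $\pata$, as conjectured by Baxter and Shattuck. More precisely, we give triples of statistics that have the same distribution on the four families defined by avoiding $\pata$, $\patb$, $\semi$ and $\plane$.

For the first two families, we describe a generating tree labeled by integer compositions, which leads to a quadratic functional equation. We then show that semi-Baxter permutations satisfy the same equation. Keeping two of the three statistics, we solve the equation and obtain a D-finite series in three variables, which refines the generating function found by Bouvel, Guerrini, Rechnitzer and Rinaldi. Together with earlier work, our result completes the Wilf classification of vincular patterns of size $4$.
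\end{abstract}

\section{Introduction}

This article is about the sequence of \emph{semi-Baxter numbers},
\[(SB_n)_{n\geq 1}=1,2,6,23,104,530,2958,17734,\ldots,\]
and about the families of pattern-avoiding permutations that it counts.

In a vincular pattern, we underline the entries that must occupy consecutive positions. Thus an \emph{occurrence} of $\pata$ (also written $14$-$2$-$3$) in $\pi=\pi_1\dots\pi_n$ is a subsequence $\pi_i\pi_{i+1}\pi_j\pi_k$, with $i+1<j<k$, such that $\pi_i<\pi_j<\pi_k<\pi_{i+1}$. We write $Av(p)$ for the family of permutations with no occurrence of $p$, and $Av_n(p)$ for those of size $n$. Two patterns $p$ and $q$ are \emph{Wilf-equivalent} if $|Av_n(p)|=|Av_n(q)|$ for all $n$.

By definition, $SB_n=|Av_n(\semi)|$, and the elements of $Av(\semi)$ are the \emph{semi-Baxter permutations}. A.~Kasraoui~\cite{Kas} showed that they are equinumerous with the \emph{plane permutations} of~\cite{BMB}, which avoid $\plane$. Both families were enumerated by M.~Bouvel, V.~Guerrini, A.~Rechnitzer and S.~Rinaldi~\cite{BGRR}, who found their generating function, closed formulas and asymptotics. The sequence has since appeared in the enumeration of plane bipolar posets~\cite{FNS} and in connection with boxed mesh patterns~\cite{KQX}.

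A.~Baxter and M.~Shattuck proved that $\pata$ and $\patb$ are Wilf-equivalent~\cite[Theorem 20]{BS}, and conjectured that they are also Wilf-equivalent to $\plane$~\cite[Conjecture 22(2)]{BS}. This conjecture was left open in~\cite{BGRR}. It is still listed as open in the recent work of N.~Beaton and N.~Britt~\cite{BB}, which settles the other conjecture of~\cite{BS}.

\medskip

We prove the conjecture: for all $n\geq1$,
\[|Av_n(\pata)|=|Av_n(\patb)|=SB_n.\]
Our main result, Theorem~\ref{thm:main}, is stronger, since it matches three statistics jointly across the four families. For instance, inverse descents and right-to-left maxima in $Av(\pata)$ correspond to descents and left-to-right minima in semi-Baxter permutations. In Theorem~\ref{thm:GF} we also compute the generating function by size and two of the statistics. The series computed in~\cite[Theorem 12]{BGRR} is a specialization of it.

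Our proof does not go through a common generating tree, and it is not bijective. The tree that we find for $Av(\pata)$ has labels of unbounded length and gives a quadratic equation, whereas the known equation for semi-Baxter permutations is linear. To compare them, we encode the semi-Baxter tree with two operators satisfying $DY=D+Y$. This is the relation used by B.~Derrida, M.~Evans, V.~Hakim and V.~Pasquier~\cite{DEHP} to solve the totally asymmetric exclusion process.

\medskip

Section~\ref{sec:semi} collects what we need about semi-Baxter permutations. Section~\ref{sec:main} contains our results on $Av(\pata)$ and $Av(\patb)$ and their proofs. Section~\ref{sec:wilf} draws the consequence for the Wilf classification.

\section{The semi-Baxter family and its succession rule}\label{sec:semi}

We write $\des$ and $\asc$ for the numbers of descents and ascents of a permutation. We write $\lrmin$, $\lrmax$ and $\rlmax$ for its numbers of left-to-right minima, left-to-right maxima and right-to-left maxima. The number $\ides$ of \emph{inverse descents} is the number of values $v$ such that $v+1$ lies to the left of $v$. One more statistic is needed.

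\begin{definition}
Let $p$ be a pattern. An entry of $\pi$ is \emph{$p$-free} if it is not the leftmost entry of any occurrence of $p$ in $\pi$. The number of $p$-free entries is denoted $\fr_p(\pi)$.
\end{definition}

A \emph{succession rule} describes a rooted labeled tree by giving the label of the root and, for each label, the labels of its children. By a \emph{path} we always mean a path of this tree that starts at the root, so paths correspond to nodes.

For $\pi$ of size $n$ and $1\leq a\leq n+1$, let $\pi\cdot a$ be obtained by adding $1$ to every entry that is at least $a$, and then appending $a$. The \emph{site} $a$ is \emph{active} if $\pi\cdot a$ stays in the family under consideration.

\begin{proposition}[\cite{BGRR}, Propositions 3 and 5 and their proofs]\label{prop:semi}
Give a semi-Baxter permutation $\pi$ of size $n$ the label $(h,k)$, where $h$ counts its active sites $a\leq\pi_n$ and $k$ counts its active sites $a>\pi_n$. The tree in which the children of $\pi$ are the semi-Baxter permutations $\pi\cdot a$ is described by
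\[\Omega_{semi}=\left\{\begin{array}{ll}
(1,1)\\
(h,k)\rightsquigarrow & (1,k+1),\dots,(h,k+1)\\
&(h+k,1),\dots,(h+1,k).\end{array}\right.\]
The children in the first row are those that end with a descent. The same holds for plane permutations, after exchanging the definitions of $h$ and $k$ and replacing ``descent'' by ``ascent''.
\end{proposition}

We call a step of a path a \emph{rise} if it uses the first row of $\Omega_{semi}$.

\begin{lemma}\label{lem:stats}
Consider a path of $\Omega_{semi}$ with labels $(h_1,k_1),\dots,(h_n,k_n)$. Let $\pi$ and $\sigma$ be the semi-Baxter permutation and the plane permutation to which it leads. Then $\des(\pi)=\asc(\sigma)$ is the number of rises, and
\begin{gather*}
\lrmin(\pi)=\lrmax(\sigma)=|\{i:h_i=1\}|,\qquad \fr_{2\underline{31}}(\pi)=\fr_{2\underline{13}}(\sigma)=h_n+k_n-1,\\
\lrmax(\pi)=|\{i:k_i=1\}|,\qquad \rlmax(\pi)=k_n.
\end{gather*}
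\end{lemma}

\begin{proof}
The claim on rises follows from Proposition~\ref{prop:semi}.

The site $1$ of $\pi$ is active. We claim that the site $e+1$ is active if and only if the entry $e$ is $2\underline{31}$-free. If $e$ starts an occurrence of $2\underline{31}$, then $\pi\cdot(e+1)$ contains $\semi$. Conversely, if $\pi\cdot(e+1)$ contains $\semi$, then $\pi$ has an occurrence $cba$ of $2\underline{31}$ with $c\leq e<b$. The entry $e$ lies to the left of $b$, as otherwise $cbae$ would be an occurrence of $\semi$ in $\pi$. So $eba$ is an occurrence of $2\underline{31}$.

Hence $h_n-1$ counts the free entries smaller than $\pi_n$, and $k_n$ counts the other free entries. This gives $\fr_{2\underline{31}}(\pi)$. The entries $1$, $\pi_n$ and $n$ are free, so $h_n=1$ if and only if $\pi_n=1$, and $k_n=1$ if and only if $\pi_n=n$. Applying this to every permutation along the path gives $\lrmin(\pi)$ and $\lrmax(\pi)$. The same argument applies to $\sigma$, with $2\underline{13}$ in place of $2\underline{31}$ and with $h$ and $k$ exchanged.

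Finally, every right-to-left maximum of $\pi$ is free and at least $\pi_n$. Any other entry $e\geq\pi_n$ has a larger entry to its right, followed eventually by $\pi_n<e$. Some descent to the right of $e$ therefore goes from above $e$ to below $e$, and $e$ is not free. Thus $\rlmax(\pi)=k_n$.
\end{proof}

Let $S(y,z)$ be the sum of $x^ny^hz^k$ over all nonempty semi-Baxter permutations, where $n$ is the size and $(h,k)$ the label. We write $\bar a=1/a$.

\begin{thm}[\cite{BGRR}, Proposition 11, Theorem 12 and its proof]\label{thm:known}
We have
\begin{equation}\label{eq:S}
S(y,z)=xyz+\frac{xyz}{1-y}\big(S(1,z)-S(y,z)\big)+\frac{xyz}{z-y}\big(S(y,z)-S(y,y)\big).
\end{equation}
Let $W$ be the power series in $x$ defined by $W=x\bar a(1+a)(W+1+a)(W+a)$, and set
\[\Phi=x\big((1+a)^2+(\bar a^5+\bar a^4+2+2a)W+(1-\bar a-\bar a^2+\bar a^3-\bar a^4-\bar a^5)W^2+(\bar a^4-\bar a^2)W^3\big).\]
The part of $\Phi$ with non-negative powers of $a$ is $S(1+a,1+a)$, and this series is D-finite. The remaining part of $\Phi$ is $x(1+a)^2\bar a^4S(1,1+\bar a)$.
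\end{thm}

\section{Permutations avoiding $\pata$ or $\patb$}\label{sec:main}

\subsection{Main theorem and outline}

\begin{thm}\label{thm:main}
For every $n\geq1$, each triple of integers is taken the same number of times by
\begin{itemize}
\item $(\ides,\rlmax,\fr_{312})$ on $Av_n(\pata)$,
\item $(\ides,\rlmax,\fr_{312})$ on $Av_n(\patb)$,
\item $(\des,\lrmin,\fr_{2\underline{31}})$ on $Av_n(\semi)$,
\item $(\asc,\lrmax,\fr_{2\underline{13}})$ on $Av_n(\plane)$.
\end{itemize}
In particular, all four sets have $SB_n$ elements.
\end{thm}

The last two distributions agree by Lemma~\ref{lem:stats}. In Subsection~\ref{sec:rule} we show that the first two agree, by giving a common succession rule. Subsection~\ref{sec:results} states the functional equation that links the two pairs, and its consequences. The proofs follow in Subsection~\ref{sec:proofs}.

\subsection{Succession rule for $Av(\pata)$ and $Av(\patb)$}\label{sec:rule}

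In this subsection, \emph{free} means $312$-free, and permutations grow from the empty one by insertion of a new minimum.

Cut a permutation $\pi$ after each of its right-to-left minima $m_1<\dots<m_r$. This gives $\pi=\beta_1\cdots\beta_r$, where the \emph{block} $\beta_s$ ends with $m_s$, and $m_s$ is the smallest entry of $\beta_s\cdots\beta_r$. The \emph{label} of $\pi$ is $(c_1,\dots,c_r)$, where $c_s$ is the number of free entries of $\pi$ that lie in $\beta_s$. Each $m_s$ is free, so the label is a composition of $\fr_{312}(\pi)$.

\begin{proposition}\label{prop:comp}
The growth of $Av(\pata)$ by insertion of a minimum, and that of $Av(\patb)$, are both described by
\[\Omega_{comp}=\left\{\begin{array}{lll}
()\\
(c_1,\dots,c_r)\rightsquigarrow&(1+c_1+\dots+c_{s-1},\,c,\,c_{s+1},\dots,c_r)&\text{for }1\leq s\leq r,\ 1\leq c\leq c_s\\
&(1+c_1+\dots+c_r).\end{array}\right.\]
Say that a step of the first row has \emph{index} $s$. Call the step of the second row a \emph{merge}, and give it index $r+1$. Then, along the path leading to $\pi$, the number of merges is $\rlmax(\pi)$, and the number of steps of index at least $2$ is $\ides(\pi)$.
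\end{proposition}

\begin{proof}
We first check that both families are closed under deletion of the entry $1$. Suppose that the deletion creates an occurrence of the forbidden pattern. Its two adjacent entries were then separated by the entry $1$. Replacing the smaller of the two by $1$ gives an occurrence in the original permutation, a contradiction.

Now let $\pi$ belong to one of the families, with label $(c_1,\dots,c_r)$. Insert a new minimum, written $0$, in one of its gaps. An occurrence of the forbidden pattern in the result must use $0$ as its smallest entry. For $\pata$, the allowed gaps are therefore the right end and the gaps just before a free entry. For $\patb$, they are the left end and the gaps just after a free entry. In both cases, for each $q$ with $0\leq q\leq c_1+\dots+c_r$, exactly one allowed gap has $q$ free entries to its right.

After the insertion, $0$ is free, and entries that were not free are still not free. The new occurrences of $312$ are the subsequences $e\,0\,f$ with $e>f$.

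Assume first that $q=0$. The last entry of a nonempty permutation is free, so the gap is the right end. No occurrence of $312$ is created, and there is now a single block. The new label is $(1+c_1+\dots+c_r)$.

Assume next that $q\geq1$. There is a unique way to write $q=c+c_{s+1}+\dots+c_r$ with $1\leq s\leq r$ and $1\leq c\leq c_s$. The gap splits $\beta_s$ as $\beta'\beta''$, where $\beta''$ contains $c$ free entries and $\beta'$ may be empty. The new blocks are
\[\beta_1\cdots\beta_{s-1}\beta'0,\qquad\beta'',\qquad\beta_{s+1},\quad\dots,\quad\beta_r.\]
The smallest entry to the right of $0$ is $m_s$. So a free entry stops being free exactly when it lies to the left of $0$ and exceeds $m_s$. This applies to every free entry of $\beta'$. It applies to no free entry $e$ of a block $\beta_i$ with $i<s$, since $e>m_s$ would make $e\,m_i\,m_s$ an occurrence of $312$ in $\pi$. The new label is therefore $(1+c_1+\dots+c_{s-1},c,c_{s+1},\dots,c_r)$.

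Lastly, an insertion adds a right-to-left maximum exactly when it is made at the right end. It adds an inverse descent exactly when it is made to the right of the previous minimum $m_1$, that is, when its index is at least $2$.
\end{proof}

For example, $521\,|\,43\in Av(\pata)$ has label $(2,2)$, since only the entry $5$ is not free. Its children $613254$, $631254$, $632154$, $632514$ and $632541$ have labels $(1,2,2)$, $(1,1,2)$, $(3,2)$, $(3,1)$ and $(5)$.

\subsection{Enumerative results}\label{sec:results}

We work in the ring $\mathcal R=\mathbb Q[t,u,y][[x]]$. Writing $|\pi|$ for the size and summing over nonempty permutations, define
\[G=\sum_{\pi\in Av(\pata)}x^{|\pi|}t^{\ides(\pi)}u^{\rlmax(\pi)}y^{\fr_{312}(\pi)},\qquad
T=\sum_{\pi\in Av(\semi)}x^{|\pi|}t^{\des(\pi)}u^{\lrmin(\pi)}y^{\fr_{2\underline{31}}(\pi)}.\]
For $X\in\mathcal R$ and $j\geq1$, let $X_j$ be the coefficient of $u^j$ in $X$. Let $D$ be the operator on $\mathcal R$ that treats $x,t,u$ as scalars and satisfies
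\[Dy^m=1+y+\dots+y^m\qquad(m\geq0).\]
Consider the equation
\begin{equation}\label{eq:main}
X=xyu\Big(1+tX+\sum_{j\geq1}X_j\cdot D^j(1+tX)\Big).
\end{equation}
It expresses the coefficient of $x^n$ in $X$ in terms of those of smaller powers of $x$. So it has a unique solution in $\mathcal R$, which begins
\[xyu+x^2y^2(u+tu^2)+x^3\big(ty^2u^2+y^3(u+tu+2tu^2+t^2u^3)\big)+\cdots.\]

\begin{proposition}\label{prop:G}
The series $G$ satisfies eq.~\eqref{eq:main}.
\end{proposition}

\begin{proposition}\label{prop:T}
The series $T$ satisfies eq.~\eqref{eq:main}.
\end{proposition}

These two propositions give $G=T$. With Lemma~\ref{lem:stats} and Proposition~\ref{prop:comp}, this proves Theorem~\ref{thm:main}. Consequently, the recurrence, the closed formulas and the asymptotic estimate obtained for $SB_n$ in~\cite{BGRR} hold for the two new families. For instance, \cite[Theorem 14]{BGRR} gives the following.

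\begin{corollary}
For $n\geq2$,
\[|Av_n(\pata)|=|Av_n(\patb)|=\frac{24}{(n-1)n^2(n+1)(n+2)}\sum_{j=0}^n\binom n{j+2}\binom{n+2}j\binom{n+j+2}{j+1}.\]
\end{corollary}

When $t=1$, eq.~\eqref{eq:main} can be solved with both $y$ and $u$ kept. Let $G(y,u)$ denote the series $G=T$ at $t=1$.

\begin{thm}\label{thm:GF}
With $S$ as determined by Theorem~\ref{thm:known},
\begin{equation}\label{eq:GF}
G(y,u)=\frac{(y-1)\big(S(y,u)-xyu^2\big)+xyu\,S(1,u)}{(y-1)(1-u+xyu^2)+xyu}.
\end{equation}
This series is D-finite in $x$, $y$ and $u$.
\end{thm}

By Lemma~\ref{lem:stats} we have $yG(y,1)=S(y,y)$, so the case $u=1$ is the series of~\cite[Theorem 12]{BGRR}. The proof of Theorem~\ref{thm:GF} also reveals a symmetry of semi-Baxter permutations themselves.

\begin{corollary}\label{cor:sym}
The pairs $(\lrmin,\fr_{2\underline{31}})$ and $(\lrmax,\fr_{2\underline{31}})$ have the same distribution on $Av_n(\semi)$.
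\end{corollary}

\subsection{Enumerative results: proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
By Proposition~\ref{prop:comp}, $G$ counts the paths of $\Omega_{comp}$ with at least one step. Here $x$ marks steps, $t$ marks steps of index at least $2$, $u$ marks merges, and $y$ marks the sum of the last label.

The first step of such a path is a merge, so we may cut the path at its last merge. What precedes this merge is an arbitrary path $P$, possibly with no step. If the last label of $P$ has sum $m$, the merge leads to the label $(m+1)$. The merge has index at least $2$ exactly when $P$ has at least one step.

Write $(m+1)$ and each later label as $(\mu,d)$, where $d$ is the last part. Initially $\mu=()$ and $d=m+1$. If $\mu$ has $r$ parts, the steps from $(\mu,d)$ that are not merges are of two kinds:
\begin{itemize}
\item a step of index $s\leq r$ applies to $\mu$ an arbitrary first-row step of index $s$, and leaves $d$ unchanged;
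\item a step of index $r+1$ applies to $\mu$ its merge, which also has index $r+1$, and replaces $d$ by an arbitrary element of $\{1,\dots,d\}$.
\end{itemize}
The successive values of $\mu$ thus form an arbitrary path $Q$ of $\Omega_{comp}$, and indices are preserved. If $Q$ has $j$ merges, the only other information is the sequence
\[m+1=d_0\geq d_1\geq\dots\geq d_j\geq1\]
of values given to $d$. The sum of $y^{d_j}$ over these sequences is $y\,D^jy^m$.

The whole path has one more merge than $P$. The sum of its last label is $d_j$ plus the sum of the last label of $Q$. Summing over $P$ and over the sequences $(d_i)$ therefore gives $xyu\,D^j(1+tG)$. This is to be multiplied by the weight of $Q$ taken at $u=1$. The total of these weights is $1$ if $j=0$ and $G_j$ if $j\geq1$, which yields eq.~\eqref{eq:main}.
\end{proof}

To prove Proposition~\ref{prop:T}, we use further operators on $\mathcal R$, all of which treat $x,t,u$ as scalars. Products of operators act from right to left, and $\one$ denotes the constant series $1$. Let $Y$ be the multiplication by $y$, let $K$ be the multiplication by $u+y-uy$, and define $D_u$ by
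\[D_u\one=u,\qquad D_uy^m=u+y+\dots+y^m\quad(m\geq1).\]

\begin{lemma}\label{lem:op}
We have
\begin{equation}\label{eq:comm}
D_uY=D_u+Y,\qquad DY=D+Y,\qquad KD=D_uK=D_u-(u-1)Y.
\end{equation}
Moreover, let $M_u$ be a power series in $x$ whose coefficients are non-commutative polynomials in $Y$ and $D_u$ over $\mathbb Q[t]$. Let $M$ be obtained from it by replacing $D_u$ by $D$. Then:
\begin{itemize}
\item[(i)] $KM=M_uK$;
\item[(ii)] if $M_u\one=\sum_{j\geq0}f_ju^j$ with $f_j\in\mathbb Q[t,y][[x]]$, then $M=\sum_{j\geq0}f_jD^j$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two relations are immediate on $y^m$. Since $K=u+(1-u)Y$, the first one gives $D_uK=D_u+(1-u)Y$. This operator sends $y^m$ to
\[u+y+\dots+y^m+(1-u)y^{m+1}=(u+y-uy)(1+y+\dots+y^m),\]
so it equals $KD$. As $K$ commutes with $Y$, (i) follows.

Replacing a factor $D_uY$ by $D_u+Y$ shortens words. Repeating this brings $M_u$ to the form $\sum_jg_jD_u^j$ with $g_j\in\mathbb Q[t,y][[x]]$. The same replacements give $M=\sum_jg_jD^j$. Since $D_u^j\one=u^j$, we have $g_j=f_j$, which proves (ii).
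\end{proof}

We now view the paths of $\Omega_{semi}$ as lattice walks, as is done for instance in~\cite{Borga}. Call $k-1$ the \emph{height} of the label $(h,k)$, and encode $h$ by the monomial $y^{h-1}$. Give a weight $x$ to each step, $t$ to each rise, and $u$ to each step that ends with $h=1$. There are two kinds of steps.
\begin{itemize}
\item A rise increases the height by $1$ and replaces $h$ by any element of $\{1,\dots,h\}$. Taken together, the rises act as the operator $xtD_u$.
\item The step $(h,k)\to(h+\ell+1,k-\ell)$, where $0\leq\ell\leq k-1$, is called a \emph{fall of size $\ell$}. It acts as the operator $xY^{\ell+1}$.
\end{itemize}
A \emph{profile} is a word in the letters ``rise'' and ``fall of size $\ell$'' ($\ell\geq0$) whose height, started at $0$, never becomes negative. Its operator is the product of the operators of its letters, with the first letter on the right. Applying this operator to $\one$ gives the weighted sum of $y^{h-1}$ over all paths with that profile, $(h,k)$ being the last label.

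An \emph{excursion} is a profile that ends at height $0$. It is \emph{prime} if it is nonempty and is not a concatenation of two nonempty excursions. Let $E_u$, $F_u$ and $B_u$ be the sums of the operators of all excursions, of the nonempty ones and of the prime ones, respectively. There are finitely many excursions of each length, so Lemma~\ref{lem:op} applies to these sums. Set
\[C_u=xtE_uD_u,\qquad A_u=1+tF_uD_u.\]
As in Lemma~\ref{lem:op}, dropping the subscript $u$ means replacing $D_u$ by $D$.

\begin{lemma}\label{lem:exc}
We have $E_u=(1-B_u)^{-1}$, and
\[F_u=B_u+B_uF_u=B_u+F_uB_u,\qquad B_u=xYA_u,\qquad T=uF_u\one.\]
\end{lemma}

\begin{proof}
An excursion factors uniquely into prime ones. This gives $E_u=(1-B_u)^{-1}$ and $F_u=B_uE_u$, hence the two expressions for $F_u$.

A prime excursion ends with a fall, say of size $\ell$. Cut what precedes this fall at its last visit to each of the heights $0,\dots,\ell-1$. We obtain $\ell$ factors, each made of a rise followed by an arbitrary excursion. Therefore $B_u=xYA'$ with $A'=\sum_{\ell\geq0}Y^\ell C_u^\ell$. Moreover,
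\[A'=1+YA'C_u=1+t(xYA')E_uD_u=1+tB_uE_uD_u=A_u.\]

Finally, a node with label $(h,k)$ has exactly one child of height $0$, whose label is $(h+k,1)$. Appending this child gives a bijection from semi-Baxter permutations $\pi$ of size $n\geq1$ to paths with $n$ steps that end at height $0$. By Lemma~\ref{lem:stats}, the extended path has $\des(\pi)$ rises, and its last label is encoded by $y^{\fr_{2\underline{31}}(\pi)}$. It has $\lrmin(\pi)-1$ steps ending with $h=1$, because the root is not the end of a step. Hence $T=uF_u\one$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
By Lemma~\ref{lem:exc}, $F_u\one=\sum_{j\geq1}T_ju^{j-1}$. Lemma~\ref{lem:op}(ii) and the equality $D_u\one=u$ then give
\begin{equation}\label{eq:FD}
FD=\sum_{j\geq1}T_jD^j,\qquad A_u\one=1+tT.
\end{equation}
After division by $u$, eq.~\eqref{eq:main} for $X=T$ thus reads
\[F_u\one=xYA_u\one+xYFDA_u\one.\]
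Since $xYA_u=B_u$ and $F_u=B_u+B_uF_u$, it remains to prove that
\begin{equation}\label{eq:key}
xYFDA_u\one=B_uF_u\one.
\end{equation}
We use two commutations: $F_uD_u$ commutes with $A_u=1+tF_uD_u$, and $F_u$ commutes with $B_u$ by Lemma~\ref{lem:exc}. Apply $K$ to the left-hand side of eq.~\eqref{eq:key}. By Lemma~\ref{lem:op}(i) and eq.~\eqref{eq:comm},
\begin{align*}
K\,xYFDA_u\one&=xYF_u\big(D_u-(u-1)Y\big)A_u\one\\
&=xY(F_uD_u)A_u\one-(u-1)\,YF_uB_u\one\\
&=xYA_uF_uD_u\one-(u-1)\,YB_uF_u\one\\
&=u\,B_uF_u\one-(u-1)\,y\,B_uF_u\one\\
&=K\,B_uF_u\one.
\end{align*}
Since $\mathcal R$ is an integral domain, $K$ is injective, and eq.~\eqref{eq:key} follows.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. For the rest of this subsection we take $t=1$, and we put $G_0=1$.

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
By eq.~\eqref{eq:FD} and the equality $G=T$, we have $B=xY\big(1+\sum_{j\geq1}G_jD^j\big)$. So eq.~\eqref{eq:main} becomes $G=uB(1+G)$, that is,
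\begin{equation}\label{eq:Bj}
G_j=B^j\one\qquad(j\geq0).
\end{equation}
For $j\geq1$, the series $G_j=T_j$ counts semi-Baxter permutations with $\lrmin=j$, by size and $\fr_{2\underline{31}}$. The series $B^j\one$ counts the extended paths from the proof of Lemma~\ref{lem:exc} whose profile has $j$ prime factors. These are the paths with $j$ labels of height $0$ before the appended one. By Lemma~\ref{lem:stats}, they correspond to the permutations with $\lrmax=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GF}]
Let $S_k$ be the coefficient of $z^k$ in $S(y,z)$. A profile ending at height $k-1$ consists of an excursion followed by $k-1$ factors, each made of a rise and an excursion. Counting a factor $x$ for the root, and using $xE\one=xED\one=C\one$, we get
\begin{equation}\label{eq:Ck}
S_k=xy\,C^{k-1}E\one=y\,C^k\one\qquad(k\geq1).
\end{equation}
We shall pass from eq.~\eqref{eq:Bj} to eq.~\eqref{eq:Ck} by means of the commutator $J=CB-BC$.

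From $C=xED$, $B=xY(1+FD)$ and $F=BE$, we obtain successively
\begin{equation}\label{eq:BC}
(1-B)C=xD,\qquad B=Y(x+BC),\qquad YC=B+xY(D-1).
\end{equation}
In particular $B\one=YC\one$, that is, $G_1=S_1$.

Since $(D-1)Y=D$, the second relation of eq.~\eqref{eq:BC} gives $(D-1)B=D(x+BC)$. Multiplying by $x$ and using the first relation, we find $(1-B)CB-xB=(1-B)C(x+BC)$. This can be rewritten as
\[(1-B)(x+CB)(1-C)=x.\]
Both $1-B$ and $1-C$ are invertible, because $B$ and $C$ are multiples of $x$. So $x+CB$ is $x$ times the inverse of $(1-C)(1-B)=1-(B+C)+CB$. It follows that $CB$ commutes with $B+C$, which amounts to
\[JB=CJ.\]
Next, the first relation of eq.~\eqref{eq:BC} gives $(1-B)J=x(DB-BD)$. Hence
\[(1-B)J\one=x(D-1)B\one=x(D-1)YC\one=xDC\one=(1-B)C^2\one.\]
Thus $J\one=C^2\one$, and $JB^j\one=C^{j+2}\one$ for all $j\geq0$. In other words, $YJG_j=S_{j+2}$.

On the other hand, the last two relations of eq.~\eqref{eq:BC} give $YJ=B^2-B+xY+xY(D-1)B$. As $D-1$ sends $f(y)$ to $(f(y)-f(1))/(y-1)$, we conclude that
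\[S_{j+2}=G_{j+2}-G_{j+1}+xy\,G_j+xy\,\frac{G_{j+1}-G_{j+1}|_{y=1}}{y-1}\qquad(j\geq0).\]
Multiply by $u^{j+2}$, sum over $j\geq0$, and add $uS_1=uG_1$. The result is
\[S(y,u)=(1-u)G(y,u)+xyu^2\big(1+G(y,u)\big)+\frac{xyu}{y-1}\big(G(y,u)-G(1,u)\big).\]
The reverse-complement symmetry preserves $Av(\semi)$ and exchanges $\lrmin$ and $\rlmax$. By Lemma~\ref{lem:stats} and the equality $G=T$, it follows that $G(1,u)=S(1,u)$. Solving for $G(y,u)$ gives eq.~\eqref{eq:GF}.

For the last claim, recall that algebraic series are D-finite, and that D-finiteness is preserved by linear combinations with rational coefficients and by rational changes of variables~\cite{Lip}. Theorem~\ref{thm:known} then shows that $S(y,y)$ and $S(1,u)$ are D-finite. So is $S(y,u)$ by eq.~\eqref{eq:S}, and so is $G(y,u)$ by eq.~\eqref{eq:GF}.
\end{proof}

\section{Wilf classes of vincular patterns of size $4$}\label{sec:wilf}

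There are $144$ vincular patterns of size $4$ that are neither classical nor consecutive. In~\cite[Table 1]{BB}, N.~Beaton and N.~Britt sort them into $19$ groups of Wilf-equivalent patterns, using symmetries, earlier results and their own main theorem. The numbers of avoiding permutations of size $8$ separate these groups, with two exceptions. The first is the pair of groups containing $\pata$ and $\plane$, which Theorem~\ref{thm:main} merges. The second concerns the patterns $\cra$ and $\crb$.

The second equivalence is only observed numerically in~\cite{BB}, but it follows from the method of A.~Kasraoui~\cite{Kas} for reversing the order of the blocks of a pattern. We claim no novelty for it, and include the argument for completeness.

\begin{proposition}\label{prop:cross}
The patterns $\cra$ and $\crb$ are Wilf-equivalent.
\end{proposition}

\begin{proof}
Fix a set partition $\mathcal P$ of $\{1,\dots,n\}$, and partially order its parts by $R\prec R'$ if $\max R<\min R'$. Call an ordering of the parts \emph{reduced} if no part $R$ is immediately followed by a part $R'\succ R$. Reduced orderings correspond to the permutations whose maximal ascending runs are the parts of $\mathcal P$. Let $\Gamma$ be the graph on $\mathcal P$ in which incomparable parts are adjacent. Each ordering induces an acyclic orientation of $\Gamma$, directed from earlier to later parts.

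We claim that each acyclic orientation comes from exactly one reduced ordering. For existence, start from any ordering that induces it, and repeatedly swap consecutive parts $R,R'$ with $R\prec R'$. This keeps the orientation, and it terminates because the number of pairs appearing in increasing order drops at each swap.

For uniqueness, let $R_1,\dots,R_m$ be reduced, and let $R_j$ with $j>1$ be a source of the orientation. Then $R_j$ is comparable with each of $R_1,\dots,R_{j-1}$, and $R_j\prec R_{j-1}$. If $R_j\prec R_{i+1}$ with $i+1<j$, then also $R_j\prec R_i$, since otherwise $R_i\prec R_{i+1}$. Hence $R_j\prec R_1$. So $R_1$ is the largest source, and the claim follows by induction on $m$.

Reversing all edges of $\Gamma$ therefore defines an involution on permutations of size $n$ that keeps the set of runs. Two ascents $ac$ and $bd$ with $a<b<c<d$ lie in distinct incomparable runs, so the involution exchanges their order. It thus turns the occurrences of $\cra$ into those of $\crb$, and conversely.
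\end{proof}

Combining Theorem~\ref{thm:main} and Proposition~\ref{prop:cross} with the results collected and proved in~\cite{BB} finishes the classification.

\begin{corollary}
The $144$ vincular patterns of size $4$ that are neither classical nor consecutive form exactly $17$ Wilf classes. The class counted by the semi-Baxter numbers consists of $\semi$, $\plane$, $\pata$, $\patb$ and their images under reversal and complementation.
\end{corollary}

\end{document}
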